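# Spiked eigenvalues of the noncentral Fisher matrix under four moments, throughout the supercritical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spiked eigenvalues of the noncentral Fisher matrix $\mathbf F=\mathbf C_n\mathbf S_N^{-1}$, where $\mathbf C_n=(\Xi+X)(\Xi+X)^*/n$ and $\mathbf S_N=YY^*/N$. Zhang, Hou, Bai and Hu proved a central limit theorem (CLT) for Gaussian $X,Y$ and well separated spikes of order $o(\sqrt n)$ that stay away from the phase transition. We remove all of these restrictions. We find the joint asymptotic law of the spiked eigenvalues for real or complex entries with finite fourth moments and for $\Xi$ of arbitrary rank and norm. The spikes may diverge at any rate, may overlap, and may approach the transition at any rate slower than $n^{-1/3}$. Neither the moment condition nor this rate can be improved. As an application, we prove the conjectured CLT for multiple canonical correlations.

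## 1. Introduction

Under the alternative hypothesis, the classical tests for equality of group means and for a signal in unknown noise are functions of the eigenvalues $l_1\ge\dots\ge l_p$ of the noncentral Fisher matrix
$$
\mathbf F=\mathbf C_n\mathbf S_N^{-1},\qquad \mathbf C_n=\frac1n(\Xi+X)(\Xi+X)^*,\qquad \mathbf S_N=\frac1NYY^*. \tag{1.1}
$$
Here $X$ and $Y$ are independent $p\times n$ and $p\times N$ noise matrices, and $\Xi$ is deterministic. For $\Xi=0$ the limiting spectral distribution is due to Wachter [21], and $l_1$ obeys the Tracy–Widom law [14, 11].

Put $A=\Xi/\sqrt n$. Let $\alpha_1\ge\dots\ge\alpha_p$ be the eigenvalues of $AA^*$, with orthonormal eigenvectors $u_j$. Fix $\delta\in(0,1/2)$ and an integer $K$. We consider spikes located at $a_1,\dots,a_K\ge0$, which may depend on $n$.

**Assumption a.** Each set $\mathcal N_k=\{j:|\alpha_j-a_k|<\delta(1+a_k)\}$ has at most $1/\delta$ elements.

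**Remark 1.1.** There is no upper bound on $a_k$, and $a_k$ may lie in an interior gap. The other eigenvalues need not be bounded or have a limiting distribution.

Isolated population eigenvalues undergo the phase transition discovered in [7]. For (1.1) with Gaussian entries, the supercritical CLT was proved in [10] when $\Xi$ has bounded rank. Zhang, Hou, Bai and Hu [25] allowed general rank, with well separated spikes of order $o(\sqrt n)$. They asked about non-Gaussian entries, expected the growth restriction to be unnecessary, and conjectured that their application to canonical correlations extends to multiple roots.

Non-Gaussian CLTs are known for *central* spiked Fisher matrices [22, 24, 13] and, assuming all moments, for separable covariance matrices [23]. The closest non-Gaussian result is that of Lin, Pan, Zhao and Zhou [19]. They treat signal-plus-noise matrices with a general noise covariance and without the factor $\mathbf S_N^{-1}$. They assume all moments, bounded rank, and bounded, separated spikes away from the transition. For deformed Wigner matrices, nonuniversality was found in [9]. Knowles and Yin [16] treated overlapping and nearly critical outliers of that model, for bounded rank and subexponential tails.

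This paper answers the three questions of [25]. Our limit theorem needs only four moments, and it holds down to the critical window with no logarithmic or power loss. Both features are optimal.

The proof uses no local law as input. We turn on the noise along a characteristic of the Dyson equation, as in [20, 1], and apply the cumulant expansion [15] directly to the non-Gaussian entries. The main point is that, at a real spectral parameter, products of at most four resolvents satisfy a closed system of estimates. The splitting of the noise into a bounded and a sparse part follows [18]. The shape of the limit law follows [16, 19].

Section 2 gives the notation and assumptions. Section 3 states the main results, and Section 4 treats canonical correlations. Section 5 discusses what remains open. Section 6 contains the proofs.

## 2. Preliminaries

### 2.1 Basic notions

All matrices are real ($\beta=2$) or complex ($\beta=1$). For a Hermitian matrix, $\operatorname{eig}$ is the decreasing list of its eigenvalues, and $n_+$ is the number of positive ones. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the Schatten norms. A standard GOE or GUE matrix $\Omega$ is a centered Gaussian Hermitian matrix with $\operatorname{Var}\operatorname{tr}B\Omega=\beta\operatorname{tr}B^2$ for all Hermitian $B$. Limits are taken as $n\to\infty$, and $c,C$ are positive constants independent of $n$.

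### 2.2 Symbols and assumptions

**Assumption b.** $\delta\le N/n\le1/\delta$ and $p\le(1-\delta)N$.

**Assumption c.** The entries of $X$ and $Y$ are independent copies of fixed variables $x$ and $y$, respectively, with mean $0$, variance $1$ and finite fourth moments. In the complex case, $\mathbb Ex^2=\mathbb Ey^2=0$.

By [6], the spectrum of $\mathbf S_N$ then lies in some $[c,C]$ with probability tending to one. We put $l_j=\infty$ if $\mathbf S_N$ is singular.

Let $c_1=p/n$ and $c_2=p/N$. For $z$ near $a_k$ define
$$
R_k=\sum_{j\notin\mathcal N_k}\frac{u_ju_j^*}{\alpha_j-z},\qquad m_k=\frac1p\operatorname{tr}R_k,\qquad b_k=1-c_1m_k,\qquad h_k=zb_k+1-c_1,
$$
$$
\psi_k=\frac{b_kh_k}{1+c_2m_kh_k},\qquad \vartheta_k=zb_k+h_k+\frac nNh_k^2,\qquad \Delta_k=b_k^2-c_1m_k'\vartheta_k .
$$
The map $\psi_k$ is the outlier location of [25]. Differentiating $1/\psi_k$ gives
$$
\psi_k'=\Delta_k/(1+c_2m_kh_k)^2. \tag{2.1}
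$$
Unless an argument is indicated, these functions are evaluated at $z=a_k$.

**Assumption d.** $b_k>0$, $h_k\ge\delta$ and $n^{1/3}\Delta_k\to+\infty$.

The condition $b_k>0$ selects the correct branch of $\psi_k$. It appears in [8] and is implicit in [25]. It implies $h_k\ge\delta$ when $c_1\le1-\delta$. Both conditions hold automatically if $a_k>\alpha_j$ for all $j\notin\mathcal N_k$.

Spikes interact on the scale $d_k=\sqrt{\vartheta_k/(n\Delta_k)}$, and we group them accordingly.

**Assumption e.** There are disjoint nonempty sets $\mathcal J_k\subset\mathcal N_k$ of fixed sizes such that $\alpha_j-a_k=O(d_k)$ for $j\in\mathcal J_k$, and $\min_{j\notin\mathcal J_k}|\alpha_j-a_k|/d_k\to\infty$.

This imposes no separation. If the $a_k$ are eigenvalues of $AA^*$, it can always be arranged by passing to a subsequence and discarding repeated groups.

## 3. Main results

### 3.1 Limits and fluctuations

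Let $U_k$ have columns $u_j$, $j\in\mathcal J_k$. Put $\underline R_k=A^*R_kA-I_n$ and
$$
\kappa_3=\mathbb E\,x|x|^2,\qquad \kappa_x=\mathbb E|x|^4-1-\beta,\qquad \kappa_y=\mathbb E|y|^4-1-\beta .
$$
Given Hermitian matrices $B_k$ of order $|\mathcal J_k|$, set $D_k=U_kB_kU_k^*/(\sqrt n\,d_k)$ and $D=\sum_kD_k$. With $i\le p$ and $\nu\le n$, define
$$
\begin{aligned}
L&=2\operatorname{Re}\operatorname{tr}(DXA^*),\\
f_{i\nu}&=n^{-1/2}\sum_k\big\{(D_k)_{ii}(\underline R_k)_{\nu\nu}+(R_k)_{ii}(A^*D_kA)_{\nu\nu}\big\},\\
\Sigma_1&=\frac2n\sum_{k,i,\nu}(R_k)_{ii}(\underline R_k)_{\nu\nu}\operatorname{Re}\{\bar\kappa_3(D_kA)_{i\nu}\},\\
\Sigma_2&=2\sum_{i,\nu}f_{i\nu}\operatorname{Re}\{\bar\kappa_3(DA)_{i\nu}\},\\
\Sigma_3&=\kappa_x\sum_{i,\nu}f_{i\nu}^2+\kappa_y\frac nN\sum_i\Big(\sum_kh_k(D_k)_{ii}\Big)^2 .
\end{aligned}
$$

**Theorem 3.1.** Under Assumptions a–e there are tight Hermitian random matrices $\Omega_1,\dots,\Omega_K$ such that
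$$
\Big(\frac{l_j-\psi_k}{\psi_k'd_k}\Big)_{j\in\mathcal J_k}=\operatorname{eig}(\Upsilon_k+\Omega_k)+o_P(1),\qquad \Upsilon_k=\operatorname{diag}\Big(\frac{\alpha_j-a_k}{d_k}\Big)_{j\in\mathcal J_k}. \tag{3.1}
$$
For all fixed $B_1,\dots,B_K$,
$$
\mathbb Ee^{\mathrm i\sum_k\operatorname{tr}B_k\Omega_k}=\mathbb Ee^{\mathrm iL}\exp\Big\{\mathrm i\Sigma_1-\frac12\Big(\beta\sum_k\operatorname{tr}B_k^2-\mathbb EL^2-2\Sigma_2+\Sigma_3\Big)\Big\}+o(1). \tag{3.2}
$$
In particular, $l_j/\psi_k-1=O_P(\sqrt{\Delta_k/n})$ for $j\in\mathcal J_k$.

The variable $L$ is linear in $X$. For localized singular vectors it retains the whole law of $x$, so the limit need not be Gaussian.

**Corollary 3.2.** The $\Omega_k$ converge to independent standard GOE (GUE) matrices in each of the following cases:

1. $x$ and $y$ are Gaussian.
2. $\Delta_k\to0$ for every $k$.
3. Every $a_k\to\infty$, and the entries of the $U_k$ tend to zero uniformly.
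4. $\kappa_3=0$, and the entries of the $U_k$ and $A^*U_k/\sqrt{1+a_k}$ tend to zero uniformly.

**Remark 3.3.** The CLT for $\mathbf F$ in [25] belongs to case 1, with $\Upsilon_k=0$, $\Delta_k\ge c$ and $a_k=o(\sqrt n)$. Its scale parameter has the closed form $\psi_k'\vartheta_k/(b_kh_k)^2$.

### 3.2 Sharpness

**Theorem 3.4.** Let $c_1,c_2$ converge to limits in $(0,1)$, let $\Xi$ have rank one, and take $a_1=\alpha_1$ and $\mathcal N_1=\{1\}$.

(i) Drop the fourth-moment requirement from Assumption c. Suppose that, for some $a_0$, the sequence $\sqrt n(l_1/\psi_1-1)$ is tight for every such $\Xi$ with $a_1\ge a_0$. Then $\mathbb E|x|^4+\mathbb E|y|^4<\infty$.

(ii) Let the entries be real Gaussian, and let $n^{1/3}\Delta_1$ have a finite positive limit. Then no subsequence of $(l_1-\psi_1)/(\psi_1'd_1)$ has a normal limit.

## 4. Application to multiple canonical correlations

Take $n$ independent observations of a centered real Gaussian vector with components of dimensions $p$ and $q$. Suppose that $p/q$ and $p/(n-q)$ have limits in $(0,1)$. Let $\rho_j$ and $\hat\rho_j$ be the ordered population and sample canonical correlations, and put
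$$
t_j=\frac nq\frac{\rho_j^2}{1-\rho_j^2},\qquad l_j=\frac{n-q}q\frac{\hat\rho_j^2}{1-\hat\rho_j^2}.
$$
Assume that the $t_j$ are bounded and have a limiting distribution. Assume also that $t_j=t_*\ge\delta$ on a set $\mathcal J$ of fixed size, and that $|t_j-t_*|\ge\delta$ off $\mathcal J$. Define $\varphi$ and $m$ locally by
$$
\varphi(z)=z+\frac zn\sum_{j\notin\mathcal J}\frac{t_j}{z-t_j},\qquad m(\varphi(z))=\frac z{p\,\varphi(z)}\sum_{j\notin\mathcal J}\frac1{t_j-z}.
$$
Form $b,\psi,\Delta,d$ from this $m$ at $a=\varphi(t_*)$, with $(q,n-q)$ in place of $(n,N)$.

**Corollary 4.1.** If $\varphi'(t_*)\ge\delta$, $b>0$ and $\Delta\ge\delta$, then
$$
\Big(\frac{l_j-\psi}{\psi'\sqrt{d^2+t_*^2\varphi'(t_*)/n}}\Big)_{j\in\mathcal J}
$$
converges in law to the eigenvalues of a standard GOE matrix.

The delta method transfers this to $\hat\rho_j^2$. The case $|\mathcal J|=1$ is in [25].

## 5. Conclusion and discussion

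Theorem 3.1 gives the fluctuations of supercritical spikes of every size, under the weakest possible moment condition. It does not describe the critical window $\Delta_k=O(n^{-1/3})$, where Theorem 3.4 shows that a different law is needed. Nor does it cover an unbounded number of eigenvalues in $\mathcal N_k$.

## 6. Appendix

### 6.1 Proofs of Theorem 3.1 and Corollary 3.2

We use blocks of sizes $p,n,N$. Let $P_1$ project onto the first block, and let $P_2=I-P_1$. Put
$$
W=\frac1{\sqrt n}\begin{pmatrix}0&X&Y\\X^*&0&0\\Y^*&0&0\end{pmatrix},\qquad \mathcal S(M)=\frac{\operatorname{tr}P_2M}nP_1+\frac{\operatorname{tr}P_1M}nP_2,
$$
$$
\tau(M)=\Big(\frac1n\operatorname{tr}MP_\iota MP_{\iota'}\Big)_{\iota,\iota'=1,2},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
An *edge* is a pair $e=\{i,\nu\}$ with $i\le p<\nu$. Write $\xi_e=\sqrt nW_{i\nu}$. For a scalar variable $v$, write $V_e=n^{-1/2}(v\mathbf e_i\mathbf e_\nu^*+\bar v\mathbf e_\nu\mathbf e_i^*)$.

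For a homogeneous polynomial in $v,\bar v$ of degree $2$ or $3$, let $\mathbb K$ denote its expectation at $v=\xi_e$. In degree $4$, subtract from this its expectation at a Gaussian variable with the same covariance.

The following proposition is proved in Section 6.2.

**Proposition 6.1.** Let Assumptions b and c hold. For $k\le K$, let $M_k$ be deterministic, Hermitian and invertible, with
$$
\|M_k\|\le C,\qquad\|\tau(M_k)\|\le1-\varrho_k,\qquad n\varrho_k^3\to\infty .
$$
Let $U_k$ be deterministic, with bounded norm and boundedly many columns. Assume that $U_k^*M_kP_\iota M_{k'}U_{k'}=0$ for $k\ne k'$ and $\iota=1,2$. Put $H_k=M_k^{-1}+\mathcal S(M_k)+W$.

(a) With probability tending to one, $G_k=H_k^{-1}$ exists and has the inertia of $M_k$. Moreover, $\|G_k\|=o_P(\sqrt{n/\varrho_k})$ and $\|G_kU_k\|^2=O_P(1/\varrho_k)$.

(b) Let the $B_k$ be Hermitian and bounded in $n$. For a family $\Gamma=(\Gamma_k)$, write $[\Gamma]=\sum_k\sqrt{n\varrho_k}\operatorname{tr}B_kU_k^*\Gamma_kU_k$. Let $L_j=[MV_e(M^{\rm d}V_e)^{j-1}M]$, where $M^{\rm d}$ is the diagonal part of $M$. Define
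$$
(\bar\Psi_{k\iota})_{\iota=1,2}=(I-t\tau(M_k)J)^{-1}(U_k^*M_kP_\iota M_kU_k)_{\iota=1,2},\qquad \mathcal Q_t=2\beta\sum_k\varrho_k\operatorname{tr}B_k\bar\Psi_{k1}B_k\bar\Psi_{k2}.
$$
Then $\mathcal Q_0=\mathbb E[MWM]^2$, and
$$
\mathbb Ee^{\mathrm i[M-G]}=\mathbb Ee^{\mathrm i[MWM]}\exp\Big\{-\frac12\int_0^1(\mathcal Q_t-\mathcal Q_0)\,dt+\sum_e\mathbb K\Big(\mathrm iL_3+L_1L_2-\frac12L_2^2\Big)\Big\}+o(1).
$$

Taking $B_k\to0$ shows that $\sqrt{n\varrho_k}\,U_k^*(M_k-G_k)U_k$ is tight.

We also use an elementary perturbation bound. If $E$ is Hermitian and $\|E\|\|G\|\le1/2$, then $H+E$ has the inertia of $H$, its inverse is $(I+GE)^{-1}G$, and
$$
U^*(H+E)^{-1}U=U^*GU-U^*GEGU+O(\|E\|^2\|G\|\|GU\|^2). \tag{6.1}
$$

**Step 1: orders of magnitude.** Fix $k$, drop it from the notation, and put $\hat a=1+a$. For $|z-a|\le\delta\hat a/2$ we have $m^{(j)}(z)=O(\hat a^{-j-1})$.

Since $\Delta>0$ and $m^2\le m'$, we have $b^2\ge\delta c_1m^2\ge\delta^2(1-b)^2$. Hence $b\asymp1$, $h\asymp\hat a$ and $\vartheta\asymp\hat a^2$. Put
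$$
\tau_0=c_1(m+am'),\qquad\tau_1=c_1m',\qquad\tau_2=c_1a^2m'+1-c_1+\frac nNh^2 .
$$
Direct expansion gives $(1-\tau_0)^2-\tau_1\tau_2=\Delta$. We have $\tau_0=n^{-1}\|RA\|_2^2\ge0$. Also $1-\tau_0=b-c_1am'>0$, because $b^2>c_1m'ab$. Finally,
$$
\tau_2=n^{-1}\operatorname{tr}\underline R^2+\frac nNh^2+O(1/n)\asymp\hat a^2 .
$$
It follows that $\Delta\le1$ and $c_2m^2h^2\le\tau_1\tau_2+O(1/n)\le1+O(1/n)$. Thus $|c_2mh|\le\sqrt{c_2}+O(1/n)$, and
$$
\psi\asymp\hat a,\qquad\psi'\asymp\Delta,\qquad d\asymp\hat a/\sqrt{n\Delta}=o(\hat a\Delta). \tag{6.2}
$$

Define $\mu\asymp\hat a$ by $(\mu/b)^2=\tau_2/\max(\sqrt{\tau_1\tau_2},c_0)$, where $c_0>0$ is a small constant. We have $\tau_0\le C\sqrt{\tau_1\tau_2}$ and $\tau_0+\sqrt{\tau_1\tau_2}\le1-\Delta/2$. So, for small $c_0$,
$$
\tau^\circ=\begin{pmatrix}(\mu/b)^2\tau_1&\tau_0\\\tau_0&(b/\mu)^2\tau_2\end{pmatrix}\quad\text{satisfies}\quad\|\tau^\circ\|\le1-\Delta/2 .
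$$

**Step 2: linearization.** Let $\hat U$ have columns $u_j$, $j\in\mathcal N$. We pad $\hat U$ and $U$ with zero rows when needed. Put $w=b(a)\hat a$ and
$$
\mathcal H(\lambda)=\begin{pmatrix}0&A&0\\A^*&-\mu I&0\\0&0&\frac{N\mu}{n\lambda}I\end{pmatrix}+W,\qquad\mathcal H^\circ(\lambda)=\mathcal H(\lambda)+\frac w\mu\hat U\hat U^* .
$$
The Schur complement of $\mathcal H(\lambda)$ on the first block is $(\mathbf C_n-\lambda\mathbf S_N)/\mu$. Hence $n_+(\mathcal H(\lambda))=N+\#\{j:l_j>\lambda\}$ for $\lambda>0$.

Let $z-a=o(\hat a\Delta)$. With $b,h$ evaluated at $z$, define $R^\circ=(AA^*-z+\frac wb\hat U\hat U^*)^{-1}$ and
$$
M(z)=\begin{pmatrix}\frac{w\hat U\hat U^*-zb}\mu&A&0\\A^*&-\frac\mu b&0\\0&0&\frac{N\mu}{nbh}\end{pmatrix}^{-1}=\begin{pmatrix}\frac\mu bR^\circ&R^\circ A&0\\A^*R^\circ&\frac b\mu(A^*R^\circ A-I)&0\\0&0&\frac{nbh}{N\mu}\end{pmatrix}.
$$
Assumption a gives $\|M(z)\|\le C$, whatever the size of $A$. Taking traces,
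$$
\mathcal S(M(z))=\frac{zb}\mu P_1+\frac{\mu c_1m}bP_2+O(1/n),\qquad\tau(M(z))=\tau^\circ+O\Big(\frac1n+\frac{|z-a|}{\hat a}\Big).
$$
Therefore Proposition 6.1 applies to $M(z)$ with $\varrho=\Delta/4$, and
$$
\mathcal H^\circ(\psi(z))=M(z)^{-1}+\mathcal S(M(z))+W+O(1/n).
$$
By (6.1) the last error is negligible.

Define
$$
\Phi(\lambda)=\frac{w^2}{\mu b(a)d}\Big(\frac\mu wI-\hat U^*\mathcal H^\circ(\lambda)^{-1}\hat U\Big).
$$
The prefactor has order $\sqrt{n\Delta}$. By tightness,
$$
\Phi(\psi(z))=\operatorname{diag}\Big(\frac{\alpha_j-z}d\cdot\frac{w\,b(z)/b(a)}{w+b(z)(\alpha_j-z)}\Big)_{j\in\mathcal N}+O_P(1). \tag{6.3}
$$
At $z=a$, its $\mathcal J$-block is $\Upsilon+\Omega+o_P(1)$, where
$$
\Omega=\frac{w^2}{\mu bd}\,U^*(M(a)-G)U .
$$

**Step 3: counting eigenvalues.** Let $\lambda_\theta=\psi+\theta\psi'd$. Then $\mathcal H^\circ(\lambda_\theta)-\mathcal H^\circ(\lambda_0)=\theta(1+o(1))E$, where $E$ is independent of $\theta$ and $\|E\|\asymp\sqrt{\Delta/n}$. By Proposition 6.1(a) and (6.1), there are $\theta_n\to\infty$ and a matrix $\Gamma=O_P(1)$ such that
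$$
\Phi(\lambda_\theta)=\Phi(\lambda_0)-\theta\Gamma+o_P(|\theta|)\qquad(|\theta|\le2\theta_n).
$$
With probability tending to one, $\mathcal H^\circ(\lambda_\theta)$ has the inertia of $M(a)$ throughout this range.

Let $\theta_n$ grow so slowly that $\theta_nd=o(\hat a\Delta)$, and take $z=a+\theta_nd$. By (2.1), $\psi(z)=\lambda_{\theta_n(1+o(1))}$. Comparison with (6.3) shows that the $\mathcal J$-block of $\Gamma$ is $I+o_P(1)$.

The two Schur complements of $\left(\begin{smallmatrix}\mathcal H^\circ&\hat U\\\hat U^*&\mu/w\end{smallmatrix}\right)$ give $n_+(\mathcal H^\circ)+n_+(\Phi)=|\mathcal N|+n_+(\mathcal H)$. Also,
$$
n_+(M(a))=N+|\mathcal N|+\#\{j\notin\mathcal N:\alpha_j>a\}.
$$
For fixed $\theta$, the diagonal entries of $\Phi(\lambda_\theta)$ outside $\mathcal J$ diverge with the sign of $\alpha_j-a$. All its other entries are tight. One more Schur complement gives, with probability tending to one,
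$$
\#\{j:l_j>\lambda_\theta\}=\#\{j\notin\mathcal J:\alpha_j>a\}+n_+(\Upsilon+\Omega-\theta I+o_P(1)).
$$
Applying this on arbitrarily long and fine finite grids of $\theta$ proves (3.1).

**Step 4: the law.** For $j\in\mathcal J$, the vector $M(a)u_j$ equals $\frac\mu w(u_j,\frac b\mu A^*u_j,0)$ times a scalar $1+o(1)$. In particular, the orthogonality hypothesis of Proposition 6.1 holds for disjoint groups.

Apply part (b), rescaling $B_k$ so that $[M-G]=\sum_k\operatorname{tr}B_k\Omega_k$. We may drop the scalars $1+o(1)$. We may also replace $R^\circ$ by $R$ in $M^{\rm d}$. This changes $M^{\rm d}$ by $O(1)$ in trace norm, and so changes the sums over $e$ by $o(1)$. On the edges of $X$ we then get
$$
L_1=2\operatorname{Re}\{\bar v(DA)_{i\nu}\},\qquad L_2=|v|^2f_{i\nu},\qquad L_3=\frac{2|v|^2}n\sum_k(R_k)_{ii}(\underline R_k)_{\nu\nu}\operatorname{Re}\{\bar v(D_kA)_{i\nu}\}.
$$
On the edges of $Y$ we get $L_1=L_3=0$ and $L_2=|v|^2\frac{\sqrt n}N\sum_kh_k(D_k)_{ii}$. These give $L,\Sigma_1,\Sigma_2,\Sigma_3$.

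Next,
$$
\int_0^1(I-tJ\tau)^{-1}J(I-t\tau J)^{-1}dt=(J-\tau)^{-1}.
$$
Put $\mathbf c=(\mu/b,\ ab/\mu)^T$. Up to $o(1)$, the contribution of group $k$ to $\int_0^1\mathcal Q_t\,dt$ is
$$
\frac{\beta\operatorname{tr}B^2}{nd^2}\,\mathbf c^T(J-\tau^\circ)^{-1}\mathbf c=\beta\operatorname{tr}B^2\,\frac{\tau_2+2a(1-\tau_0)+a^2\tau_1}{nd^2\Delta}=\beta\operatorname{tr}B^2 .
$$
This proves (3.2).

For Corollary 3.2, note that
$$
\|D_k\|\le C\sqrt{\Delta_k}/\hat a_k,\qquad\|A^*U_k\|^2+h_k\le C\hat a_k,\qquad\hat a_k\|R_k\|+\|\underline R_k\|\le C .
$$
These bounds give $\Sigma_1,\Sigma_2,\Sigma_3\to0$ in all four cases. In case 1, $L$ is Gaussian. In cases 2 and 3, $\mathbb EL^2\to0$. In case 4, Lindeberg's theorem applies to $L$. ∎

### 6.2 Proof of Proposition 6.1

Until Section 6.2.5 we assume $|\xi_e|\le2n^{5/12}$. The two entry laws may then depend on $n$. They have the means and covariances of Assumption c, and $|\xi_e|^4$ is uniformly integrable.

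#### 6.2.1 The flow and the cutoff

Let $t\in[0,1]$. Let $\mathsf W$ be a matrix of the same shape as $W$, with entries bounded by $2n^{-1/12}$. Put
$$
G_k=(M_k^{-1}+t\mathcal S(M_k)+\mathsf W)^{-1}.
$$
Expectations are taken at $\mathsf W=\sqrt tW$, so $G_k$ runs from $M_k$ to $H_k^{-1}$. Dropping the index $k$, define
$$
s=1+\varrho-t,\qquad\varepsilon=\frac1{ns^3},\qquad\Lambda=\Big(\frac n{s^5}\Big)^{1/4},\qquad\Theta=(I-t\tau(M)J)^{-1}\tau(M).
$$
Then
$$
\|\Theta\|\le\frac1s,\quad\dot\Theta=\Theta J\Theta,\quad\dot\Lambda=\frac{5\Lambda}{4s},\quad\frac{\Lambda^2}n=\frac{\varepsilon^{1/2}}s,\quad\frac{cn^{1/4}}s\le\Lambda\le\frac{n^{1/3}}s\le n^{2/3}. \tag{6.4}
$$
In error terms involving several $k$, and in the next display, $s,\varepsilon,\Lambda$ refer to the smallest $\varrho_k$. Fix a large even integer $q$, and set
$$
\eta=\varepsilon(1)^{1/q},\qquad\mathfrak e=\varepsilon^{1/8}/s .
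$$
Thus $n^{-1/q}\le\eta\to0$, $\mathfrak e\ge cn^{-1/8}/s$ and $\int_0^1t^{-1/2}\mathfrak e\,dt\to0$. We write $F\preceq F'$ if $F\le C_qn^{C_0/q}F'$ with an absolute constant $C_0$. Such losses will be absorbed by fixed powers of $n$, which determines the choice of $q$.

For $j\le4$, let $T_j=(\operatorname{tr}GP_{\iota_1}\cdots GP_{\iota_j})_{\iota\in\{1,2\}^j}$, with Euclidean norm $|\cdot|$. For each $k$ define
$$
O_1=\frac{T_1-(\operatorname{tr}MP_\iota)_\iota}\Lambda,\quad O_2=\frac{T_2-n\Theta}{\Lambda^2},\quad O_3=\frac{s^3T_3}{C_3n},\quad O_4=\frac{T_4}{C_4\Lambda^4},\qquad Q_j=|O_j|^2 .
$$
Choose $C_3$, and then $C_4\ge6C_3^2$, so that $Q_3,Q_4\le1$ at $(t,\mathsf W)=(0,0)$. Note that $s^3/n\le\Lambda^{-3}$.

Let $\mathcal X$ consist of the standard basis vectors, the columns of all $U_k$ and $P_\iota M_kU_k$, and the restrictions of the vectors $n^{-1/2}((M_k)_{ii})_i$ to each of the three blocks. For a tuple $(k,\mathbf x,k',\mathbf y)$, put
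$$
\Psi=(\mathbf x^*G_kP_\iota G_{k'}\mathbf y)_{\iota=1,2},\qquad\bar\Psi=(I-t\tau(M_k)J)^{-1}\Psi|_{(0,0)},\qquad O_5=\frac{\sqrt{s_ks_{k'}}}\eta(\Psi-\bar\Psi).
$$
Give weight $1$ to the tuples in which $\mathbf x$ and $\mathbf y$ are columns of $U_k$ and $U_{k'}$. Give weight $1/n$ to the remaining tuples of the form $(k,\mathbf x,k,\mathbf x)$ with $\mathbf x\in\mathcal X$. Let $Q_5$ be the weighted sum of $|O_5|^q$ over these tuples. The total weight is bounded. Also $|\bar\Psi|\le C/s_k$, and $\bar\Psi=0$ if $k\ne k'$.

Finally, let $Q_6$ be the sum of $|O_6|^q$ over all $k$ and all $\mathbf x,\mathbf y\in\mathcal X$, where
$$
O_6=\eta^{-1}\mathbf x^*(G_k-M_k)\mathbf y .
$$

Let $\mathcal G_r$ be the set where every $G_k$ exists and has the inertia of $M_k$, and all the functions $Q$ are at most $r$. On $\mathcal G_3$, for $\mathbf x,\mathbf y\in\mathcal X$,
$$
\begin{gathered}
\|G\|_4\le C\Lambda,\qquad\|G\|_2^2\le\frac{Cn}s,\qquad\frac{\|T_2\|}n\le\frac1s+\frac{C\Lambda^2}n,\\
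|\mathbf x^*(G-M)\mathbf y|\le C\eta,\qquad\|G\mathbf x\|^2\preceq\frac1s,\qquad\|GU\|^2\le\frac Cs .
\end{gathered} \tag{6.5}
$$

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi=\prod_Q\chi_0(Q)$ on $\mathcal G_3$, and $\chi=0$ elsewhere. This function is smooth, since $Q_4$ blows up at singular matrices. Moreover $\chi(0,0)=1$.

#### 6.2.2 Drift estimates

Let $V$ be an independent copy of $W$, and let $\partial_V$ be the derivative in $\mathsf W$ in the direction $V$. Put $\mathcal L=\partial_t+\frac12\mathbb E_V\partial_V^2$ and $\mathbb V(O)=\mathbb E_V|\partial_VO|^2$.

**Lemma 6.2.** On $\mathcal G_3$, each $Q$ satisfies $\mathbb V(Q)\le C\mathfrak e$, and satisfies $\mathcal LQ\le C\mathfrak e$ wherever $Q\ge1$. Consequently $\mathbb V(\chi)\le C\mathfrak e$ and $\mathcal L\chi\ge-C\mathfrak e$.

*Proof.* For any matrix $\Gamma$,
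$$
\mathbb E\,V\Gamma V=\mathcal S(\Gamma)+\frac{\beta-1}n(P_1\Gamma^TP_2+P_2\Gamma^TP_1),\qquad\mathbb E|\operatorname{tr}V\Gamma|^2\le\frac2n\|\Gamma\|_2^2. \tag{6.6}
$$
Hence $\mathcal LG=G\mathcal EG$, where $\mathcal E=\mathbb E_VVGV-\mathcal S(M)$. The bounds on $O_1$ and $\|G\|$ give $\|\mathcal E\|\le C\Lambda/n$.

A word $GP\cdots PG$ with $r\ge2$ factors $G$ has Hilbert–Schmidt norm $O(\Lambda^r)$. Thus $\mathbb V(O_j)\le C\Lambda^2/n$ for $j\le4$. The product rule and (6.6) give
$$
\begin{aligned}
\mathcal LT_1&=n^{-1}T_2J\,\Lambda O_1+O(\|G\|_2\Lambda^2/n),\\
\mathcal LT_2&=n^{-1}T_2JT_2+O(\|G\|_2\Lambda^3/n+\Lambda^4/n),\\
\mathcal LT_3&=\textstyle\sum_{r=1}^3(n^{-1}T_2J)^{(r)}T_3+O(\Lambda^5/n),\\
\mathcal LT_4&=\textstyle\sum_{r=1}^4(n^{-1}T_2J)^{(r)}T_4+T'+O(\Lambda^6/n),\qquad|T'|\le2|T_3|^2/n .
\end{aligned}
$$
Here $(r)$ means action on the $r$th index. In the last three lines the main terms come from differentiating two cyclically adjacent factors $G$, and $T'$ comes from the two opposite pairs. The errors collect the insertions of $\mathcal E$ and the transpose term in (6.6).

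Since $\|G\|_2\Lambda/n\le C\varepsilon^{1/4}/s$, (6.4) and (6.5) yield
$$
\operatorname{Re}\langle O_j,\mathcal LO_j\rangle\le\frac{C\varepsilon^{1/4}}s+\frac1s\times\begin{cases}(1-\frac54)|O_1|^2,&j=1,\\(2-\frac52)|O_2|^2,&j=2,\\(3-3)|O_3|^2,&j=3,\\(4-5)|O_4|^2+|O_4|,&j=4.\end{cases}
$$
This proves the claim for $Q_1,\dots,Q_4$.

For $Q_5$, let $T=(\operatorname{tr}G_kP_\iota G_{k'}P_{\iota'})_{\iota,\iota'}$. By Cauchy–Schwarz, $T$ is dominated entrywise by the average of the matrices $T_2$ for $k$ and $k'$. Hence $\|T\|/n\le\frac12(s_k^{-1}+s_{k'}^{-1})+C\Lambda^2/n$. By (6.6),
$$
\mathcal L\Psi=\frac1nTJ\Psi+O\Big(\frac{\Lambda^2}n\|G_k\mathbf x\|\|G_{k'}\mathbf y\|\Big),\qquad\mathbb V(\Psi)\le\frac{C\Lambda^2}n\|G_k\mathbf x\|^2\|G_{k'}\mathbf y\|^2 .
$$
Also $\partial_t\bar\Psi=\Theta J\bar\Psi$, and both kinds of tuples satisfy $\sqrt{s_ks_{k'}}\|G_k\mathbf x\|\|G_{k'}\mathbf y\|\le C(1+|O_5|)$. The derivative of $\sqrt{s_ks_{k'}}$ cancels the leading part of $\|T\|/n$. Therefore
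$$
\operatorname{Re}\langle O_5,\mathcal LO_5\rangle\ \text{ and }\ \mathbb V(O_5)\quad\text{are at most}\quad C\eta^{-2}\frac{\Lambda^2}n(1+|O_5|)^2 .
$$
As $\eta^{-2}\Lambda^2/n\le\mathfrak e$, summation proves the claim for $Q_5$.

Finally, $|\mathcal LO_6|+\mathbb V(O_6)\preceq\Lambda/(ns)+1/(ns^2)\preceq n^{-1/3}/s$. There are $O(n^2)$ terms in $Q_6$, so Hölder's inequality gives $\sum|O_6|^{q-j}\preceq1$ for $j=1,2$. This proves the claim for $Q_6$. The bounds for $\chi$ follow from the chain rule and $\chi_0'\le0$. ∎

#### 6.2.3 Changing one entry

An *$e$-fibre* is obtained by varying only the entry of $\mathsf W$ at $e$, within its allowed range. Let $\nabla_e$ denote differentiation in that entry. Let $\|O\|_e$ be the supremum of $|\nabla_e^jO|$ over the fibre and over $1\le j\le4$.

**Lemma 6.3.** A fibre that meets $\mathcal G_2$ lies in $\mathcal G_3$. Moreover,
$$
\|\chi\|_e\preceq1,\qquad\sum_e\|\chi\|_e\preceq n^{7/4},\qquad\sum_e|\nabla_e^3\chi|\preceq n\Lambda .
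$$

*Proof.* Fix a point of $\mathcal G_3$. Put $\gamma=\max_i\|G\mathbf e_i\|$, so that $\gamma^2/\Lambda\preceq n^{-1/4}$. For a vector $\mathbf x$, write $|\mathbf x|_e=|\mathbf x_i|+|\mathbf x_\nu|$.

The entries of $G$ are bounded. So, for any complex matrix $E$ supported on $e\times e$ with $\|E\|\le c$, we have $(G^{-1}+E)^{-1}=G-GE'G$, where $E'$ is bounded and supported on $e\times e$. In particular $\|GE'G\|_1\le C\gamma^2$. Cauchy's estimates in $E$ give
$$
\|T_j\|_e\le C\gamma^2\Lambda^{j-1},\qquad\|\mathbf x^*G\mathbf y\|_e\le C|G\mathbf x|_e|G\mathbf y|_e,
$$
$$
\|\Psi_\iota\|_e\le C\big(|G_k\mathbf x|_e|G_kP_\iota G_{k'}\mathbf y|_e+|G_{k'}P_\iota G_k\mathbf x|_e|G_{k'}\mathbf y|_e+\gamma_k\gamma_{k'}|G_k\mathbf x|_e|G_{k'}\mathbf y|_e\big).
$$
Since $\sum_e|\mathbf x|_e|\mathbf y|_e\le Cn\|\mathbf x\|\|\mathbf y\|$ for all vectors, we obtain
$$
\|O_j\|_e\preceq n^{-1/4}\quad(j\le4),\qquad\|O_j\|_e\preceq1,\quad\sum_e\|O_j\|_e\preceq n\Lambda\quad(j=5,6).
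$$
Each $O_j$ therefore changes by at most $n^{-1/13}$ along a fibre. By Minkowski's inequality each $Q$ changes by $o(1)$. The inertia is constant on the fibre, so the first assertion follows. Outside $\mathcal G_3$ all the quantities in the lemma thus vanish.

For $j=5,6$, with the weights used in $Q_j$,
$$
\|Q_j\|_e\preceq\sum(|O_j|+n^{-1/13})^{q-4}\|O_j\|_e .
$$
Hölder's inequality gives $\|Q_j\|_e\preceq1$ and $\sum_e\|Q_j\|_e\preceq n\Lambda\le n^{5/3}$. The first two bounds for $\chi$ follow.

Every term of $\nabla_e^3\chi$ contains a derivative of odd order. It remains to show that
$$
\sum_e(|\nabla_eT_j|+|\nabla_e^3T_j|)\preceq n\Lambda^{j+1}.
$$
These derivatives are sums of products of one or three entries of words $GP\cdots PG$. The numbers $r$ of factors $G$ in these words satisfy $\sum(r-1)=j$. Each entry is $O(\Lambda^{r-1})$, and is $O(\gamma^2\Lambda^{r-2})$ if $r\ge2$.

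By parity, one entry in each product is off-diagonal. Its sum over $e$ is at most $Cn$ times the Hilbert–Schmidt norm of its word. If that word has $r\ge2$, this is $O(n\Lambda^r)$, as required. If it has $r=1$, another word has $r\ge2$, and we use $\|G\|_2\gamma^2/\Lambda\preceq\Lambda$. ∎

Let $\mathbb E_e$ be expectation over $\xi_e$. Taylor expansion about $\xi_e=0$, using four moments, gives
$$
\frac1{2\sqrt{tn}}\mathbb E_e\nabla_e\chi(\xi_e)=\frac1{2n}\mathbb E_e\mathbb K\nabla_e^2\chi(v,v)+O\big(n^{-3/2}\mathbb E_e|\nabla_e^3\chi|+n^{-2}\|\chi\|_e\big). \tag{6.7}
$$
The arguments in parentheses are the directions of differentiation. Summing over $e$ gives $\frac d{dt}\mathbb E\chi=\mathbb E\mathcal L\chi+O(\mathfrak e)$. Now use $\mathcal L\chi\ge-C\mathfrak e$, $\chi\le1$ and $\chi(0,0)=1$. We conclude that
$$
\mathbb E\chi|_{t=1}\to1,\qquad\int_0^1\mathbb E|\mathcal L\chi|\,dt\to0. \tag{6.8}
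$$
At $t=1$ we have $\Lambda=\varepsilon^{1/4}\sqrt{n/\varrho}$. So (6.5) and (6.8) prove part (a) for truncated entries.

#### 6.2.4 The characteristic function

We keep the linear term fixed along the flow. Put
$$
\omega=[M-G+(1-\sqrt t)MWM],\qquad Z=e^{\mathrm i\omega},\qquad\phi(t)=\mathbb E\chi Z .
$$
Then $\phi(0)=\mathbb Ee^{\mathrm i[MWM]}$ and $\phi(1)=\mathbb Ee^{\mathrm i[M-G]}+o(1)$. With $\mathcal A=\mathcal A_e(v)=[GV_eG-MV_eM]$,
$$
\dot\phi=\mathbb E\dot\chi Z+\mathrm i\,\mathbb E\chi Z[G\mathcal S(M)G]+\frac{\mathrm i}{2\sqrt t}\sum_e\mathbb E\chi Z\mathcal A_e(\xi_e). \tag{6.9}
$$
Primes will denote derivatives in $\xi_e$ in the direction $v$, and bounds are for $|v|\le1$. We have
$$
\omega'=L_1+\sqrt t\,\mathcal A,\qquad\mathcal A^{(j)}=(-\sqrt t)^j(j+1)!\,[G(V_eG)^{j+1}]\quad(j\ge1).
$$

Define
$$
g_i=\sum_k\varrho_k^{1/4}\big(\|\mathbf e_i^*G_kU_k\|+\|\mathbf e_i^*M_kU_k\|\big),\qquad\sigma=g_ig_\nu+\frac{g_i^2+g_\nu^2}{\sqrt n},\qquad r=1+\sum_k\frac{\sqrt{\varrho_k}}{s_k}.
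$$
Then $\int_0^1t^{-1/2}r^2dt\le C$. On $\mathcal G_3$ we have $g_i\le C$, $\sum_ig_i^2\le Cr$, $\sum_e\sigma^2\le Cr^2$, and
$$
|\omega'|\le Cg_ig_\nu,\qquad|\mathcal A|\le C\min(\eta,g_ig_\nu),\qquad|\mathcal A^{(j)}|\le Cn^{-j/2}(g_i^2+g_\nu^2). \tag{6.10}
$$
Mixed directional derivatives obey the same bounds. We call a term *negligible* if it tends to zero in $L^1(0,1)$.

*The expansion.* Consider a fibre that meets $\mathcal G_2$; other fibres contribute nothing. Let the subscript $0$ denote the value at $\xi_e=0$, and put $\langle\xi\rangle=1+|\xi_e|$.

By the resolvent identity, $g_i$ and $g_\nu$ differ from their values at $0$ by $O(n^{-1/2}|\xi_e|(g_i+g_\nu)_0)$. Hence $\sigma\le C\sigma_0\langle\xi\rangle$, and $\sigma\asymp\sigma_0$ when $|\xi_e|\le2$. The latter event has probability at least $3/4$ and is independent of $\sigma_0$. So $\sum_e\mathbb E\sigma_0^2\le Cr^2$, with the expectation restricted to these fibres. From (6.10), for $1\le j\le4$,
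$$
|\mathcal A|+|Z^{(j)}|\le C\sigma_0\langle\xi\rangle,\qquad|\mathcal A^{(j)}|\le Cn^{-(j-1)/2}\sigma_0,\qquad|Z-Z_0|\le C\sigma_0\langle\xi\rangle^2. \tag{6.11}
$$

Put $\tilde\sigma=n^{-1/2}|\nabla_e\chi|_0+n^{-1}\|\chi\|_e$. Lemmas 6.2 and 6.3 give $\sum_e\mathbb E\tilde\sigma^2\le C\mathfrak e$. Both $n^{-1/2}\nabla_e\chi(\xi_e)$ and the change in $\chi$ from $\xi_e=0$ are $O(\tilde\sigma\langle\xi\rangle^2)$.

We may therefore evaluate $Z$ at $\xi_e=0$ in the $e$th summand of $\mathbb E\dot\chi Z$, and do the same with $\chi$ in the last sum of (6.9). We restore these factors after expanding. The total cost is
$$
O\Big(t^{-1/2}\sum_e\mathbb E\sigma_0\tilde\sigma\Big)=O(t^{-1/2}r\sqrt{\mathfrak e}),
$$
which is negligible. By (6.7) and (6.8), $\mathbb E\dot\chi Z$ is then negligible.

For $F=\mathcal AZ$ we claim that, uniformly,
$$
\mathbb E_eF|_{v=\xi_e}=\sum_{j=1}^3\frac1{j!}\mathbb K\,\mathbb E_eF^{(j)}+o(\sigma_0^2+\sigma_0/n). \tag{6.12}
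$$
For polynomials of degree three in $\xi_e$, this is the exact cumulant identity. Let $\mathcal R$ be the difference between $F$ and its cubic Taylor polynomial at $0$. Write $F=\mathcal AZ_0+\mathcal A(Z-Z_0)$ and use (6.11). This gives
$$
|\mathcal R^{(j)}|\le C(\sigma_0^2+\sigma_0/n)\langle\xi\rangle^3\qquad(0\le j\le3).
$$
By uniform integrability, the region $|\xi_e|>x_0$ contributes an arbitrarily small multiple of $\sigma_0^2+\sigma_0/n$ when $x_0$ is large.

For $|\xi_e|\le x_0$, (6.10) gives $Z'''=O(n^{-1/2}\sigma_0+\sigma_0^2)$ and $Z^{(4)}=O(\sigma_0/n+\sigma_0^2)$. Leibniz's rule then yields $|F^{(4)}|\le C_{x_0}\eta(\sigma_0^2+\sigma_0/n)$. This proves (6.12). Its errors have total expectation $o(r^2)$.

*The terms of the expansion.* From now on everything is evaluated at the actual entries, on $\mathcal G_2$. By (6.10),
$$
\begin{aligned}
F'/Z&=\mathcal A'+\mathrm i\mathcal AL_1+\mathrm i\sqrt t\,\mathcal A^2,\\
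F''/Z&=\mathcal A''+2\mathrm i\mathcal A'L_1+3\mathrm i\sqrt t\,\mathcal A\mathcal A'+O(\eta\sigma^2),\\
F'''/Z&=3\mathrm i\sqrt t\,\mathcal A'^2+O(\eta\sigma^2+\eta\sigma/n).
\end{aligned}
$$
Since $\sum_e\mathbb K\mathcal A'=-2\sqrt t\,[G\,\mathbb E_V(VGV)G]$, this term combines with the second term of (6.9). What remains is bounded by $|[G\mathcal EG]|\le C\varepsilon^{1/4}/s$, which is negligible.

For Hermitian $\Gamma$ we have $\mathbb E(\operatorname{tr}\Gamma V)^2=\frac{2\beta}n\operatorname{tr}\Gamma P_1\Gamma P_2$. The bound on $Q_5$ therefore gives $\sum_e\mathbb K[GV_eG]^2=\mathcal Q_t+O(\eta r^2)$. The columns of $P_\iota M_kU_k$ lie in $\mathcal X$, so polarization gives $\sum_e\mathbb K[GV_eG]L_1=\mathcal Q_0+O(\eta)$. Thus
$$
\sum_e\mathbb K\mathcal AL_1=O(\eta),\qquad\sum_e\mathbb K\mathcal A^2=\mathcal Q_t-\mathcal Q_0+O(\eta r^2).
$$

In the remaining terms, first replace each $G$ standing between two factors $V_e$ by $M^{\rm d}$. In $\mathcal A'$ this costs $O(\eta\sigma)$. In $\sum_e\mathcal A''$ it costs at most
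$$
\frac Cn\sum_e\big\{\eta g_ig_\nu+(g_i^2+g_\nu^2)\max_k|(G_k)_{i\nu}|\big\}\le Cr\big(\eta+n^{-1/2}\max_k\gamma_k\big)\le C\eta r .
$$
Let $\zeta_i$ denote any entry, or conjugate entry, in row $i$ of $\varrho_k^{1/4}G_kU_k$ or $\varrho_k^{1/4}M_kU_k$. Powers denote products of possibly different such factors. Apart from a term $O(r^2/n)$ in $\sum_e\mathcal A'^2$, the sums over $e$ now factor into products of the forms
$$
\Big(\sum\frac{M_{ii}\zeta_i}{\sqrt n}\Big)\Big(\sum\frac{M_{\nu\nu}\zeta_\nu}{\sqrt n}\Big),\qquad\Big(\sum\zeta_i^3\Big)\Big(\sum\frac{M_{\nu\nu}\zeta_\nu}{\sqrt n}\Big),\qquad\Big(\sum\zeta_i^4\Big)\Big(\sum\frac{M_{\nu\nu}^2}n\Big),
$$
and the same with $i,\nu$ exchanged. Each sum runs over one block.

The sums linear in $\zeta$ are bounded. By the choice of $\mathcal X$, they change by $O(\eta)$ when $G$ is replaced by $M$. The cubic and quartic sums are $O(r)$ and change by $O(\eta r)$. Up to $O(\eta r^2)$, we therefore have
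$$
\sum_e\mathbb K\mathcal A''=6t\sum_e\mathbb KL_3,\qquad\sum_e\mathbb K\mathcal A'L_1=-2\sqrt t\sum_e\mathbb KL_1L_2,
$$
$$
\sum_e\mathbb K\mathcal A\mathcal A'=0,\qquad\sum_e\mathbb K\mathcal A'^2=4t\sum_e\mathbb KL_2^2 .
$$
Substitution in (6.9) gives, up to a negligible term,
$$
\dot\phi=\Big\{-\frac12(\mathcal Q_t-\mathcal Q_0)+\sum_e\mathbb K\Big(\frac32\mathrm i\sqrt t\,L_3+L_1L_2-tL_2^2\Big)\Big\}\phi .
$$
The coefficient is $O(r^2)$, so it is bounded in $L^1(0,1)$. Integration proves part (b) for truncated entries.

#### 6.2.5 Removal of the truncation

Mark each edge independently with probability $\mathbb P(|\xi_e|>n^{5/12})=o(n^{-5/3})$. Independently, draw $\xi_e^\flat$ from the law of $\xi_e$ conditioned on $|\xi_e|\le n^{5/12}$. We recover the original law by replacing $\xi_e^\flat$, on marked edges, with a draw conditioned on the opposite event.

The mean of $\xi_e^\flat$ is $o(n^{-5/4})$, and its covariance differs from that of $\xi_e$ by $o(n^{-5/6})$. Let $W'$ be built from the centered and standardized $\xi_e^\flat$. Under this coupling the standardized entries converge to the original ones in $L^4$. The preceding sections apply to $W'$, and the right side of (b) changes by $o(1)$.

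Write $W=W'+E_1+E_2$, where $E_1$ has entries $(\xi_e-\xi_e^\flat)/\sqrt n$. A matrix of order $O(n)$ with independent centered entries and bounded fourth moments has expected norm $O(\sqrt n)$ [17]. Hence $\|E_2\|=o_P(n^{-3/4})=o_P(\sqrt{\varrho/n})$.

With probability tending to one, no two marked edges share an index. Also $\max_e|\xi_e|=o_P(\sqrt n)$. So $\|E_1\|=o_P(1)$.

Let $\Pi$ project onto the indices of the marked edges. It is independent of $W'$. A given index is selected with probability $o(n^{-2/3})$, and two given indices with probability $o(n^{-4/3})$. Let $G$ be the resolvent built from $W'$. Averaging over $\Pi$ and using (6.5), we get
$$
\|\Pi GU\|^2=o_P(n^{-2/3}/\varrho)=o_P((n\varrho)^{-1/2}),\qquad\|G\Pi\|^2=o_P(n^{1/3}/\varrho)=o_P(\sqrt{n/\varrho}).
$$
The diagonal of $\Pi G\Pi$ is bounded. Its off-diagonal part has squared Hilbert–Schmidt norm $o_P(n^{-1/3}/\varrho)=o_P(1)$. Thus $\|\Pi G\Pi\|=O_P(1)$.

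It follows that $G^{-1}+\theta E_1$ is invertible for all $\theta\in[0,1]$ with probability tending to one, and
$$
(G^{-1}+E_1)^{-1}=G-G\Pi E_1(I+\Pi G\Pi E_1)^{-1}\Pi G .
$$
Adding $E_1$ therefore preserves (a) and changes $U^*GU$ by $o_P((n\varrho)^{-1/2})$. By (6.1), the same holds for adding $E_2$. ∎

### 6.3 Proof of Theorem 3.4

(i) We first record a fact. Let $\mathbf z$ have $n'\asymp n$ i.i.d. entries with a fixed law of mean $0$ and variance $1$. Let $\Gamma$ be independent of $\mathbf z$, with $0\le\Gamma\le C$ and $\operatorname{tr}\Gamma\ge cn$ with probability tending to one. If $n^{-1/2}\mathbf z^*\Gamma\mathbf z$ is tight after a centering that depends only on $\Gamma$, then $\mathbb E|z_1|^4<\infty$.

Indeed, the off-diagonal part of $\mathbf z^*\Gamma\mathbf z$ has conditional variance $O(n)$. So $n^{-1/2}\sum_i\Gamma_{ii}(|z_i|^2-|z_i'|^2)$ is tight, where $\mathbf z'$ is an independent copy. If $\mathbb E|z_1|^4=\infty$, the characteristic function $\phi\ge0$ of $|z_1|^2-|z_1'|^2$ satisfies $(1-\phi(t))/t^2\to\infty$ as $t\to0$. A positive fraction of the $\Gamma_{ii}$ is bounded below. Hence the characteristic function of the sum tends to zero at every $t\ne0$, which contradicts tightness.

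Now take $\Xi=\sqrt{na}\,\mathbf e_1\mathbf e_1^*$. For fixed $n$, $l_1/a\to(\mathbf S_N^{-1})_{11}$ as $a\to\infty$. Moreover $N/(\mathbf S_N^{-1})_{11}=\mathbf y^*\Gamma\mathbf y$, where $\mathbf y^*$ is the first row of $Y$ and $\Gamma$ projects onto the orthogonal complement of the other rows. Let $a$ grow fast enough, and note that $\psi(a)\asymp a$. The fact gives $\mathbb E|y|^4<\infty$.

Next fix large constants $a'<a$. Write $\mathbf C_n=\mathbf C'+\mathbf w\mathbf w^*$, where $\mathbf w=\sqrt a\,\mathbf e_1+\mathbf x/\sqrt n$ and $\mathbf x$ is the first column of $X$. The hypothesis at $a'$ shows that the largest eigenvalue of $\mathbf C'\mathbf S_N^{-1}$ is at most $\psi(a')+o_P(1)$. So $\Gamma=(\psi(a)\mathbf S_N-\mathbf C')^{-1}$ has spectrum in some $[c,C]$ with probability tending to one.

The equation $\mathbf w^*(l_1\mathbf S_N-\mathbf C')^{-1}\mathbf w=1$ and the hypothesis at $a$ give $\mathbf w^*\Gamma\mathbf w=1+O_P(n^{-1/2})$. The term linear in $\mathbf x$ is $O_P(n^{-1/2})$. The fact gives $\mathbb E|x|^4<\infty$.

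(ii) For rank one, up to $O(1/n)$,
$$
\psi(a)=\frac{(a+c_1)(a+1)}{(1-c_2)a-c_2},\qquad\Delta(a)=1-\frac{c_1+c_2(a+1)^2}{a^2}.
$$
The function $\Delta$ is increasing and has a simple positive zero. At this zero, $\psi$ equals the upper edge $\lambda_+=(1+\sqrt{c_1+c_2-c_1c_2})^2/(1-c_2)^2$. Hence $\psi_1=\lambda_++O(n^{-2/3})$ and $\psi_1'd_1\asymp n^{-2/3}$.

By orthogonal invariance we may assume that $\Xi$ has one nonzero column. Deleting that column shows that $l_1\ge l_1^0$, the largest eigenvalue of a central Fisher matrix. By [14, 11], $n^{2/3}(l_1^0-\lambda_+)$ converges to a positive multiple of a Tracy–Widom variable. That variable has right tail $\exp\{-(\frac23+o(1))t^{3/2}\}$. Every subsequential limit of $(l_1-\psi_1)/(\psi_1'd_1)$ therefore has a heavier right tail than any normal law. ∎

### 6.4 Proof of Corollary 4.1

By [2], quoted as Theorem 4.1 in [25], the $l_j$ are distributed as the eigenvalues of (1.1) with Gaussian entries and dimensions $(p,q,n-q)$. In this representation, $AA^*$ is an independent sample covariance matrix of $n$ Gaussian vectors with population eigenvalues $t_j$. We use three known facts about its eigenvalues $\alpha_j$.

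1. With probability tending to one, the $\alpha_j$ with $j\notin\mathcal J$ stay a fixed distance from $a$ [3].
2. The vector $\sqrt n(\alpha_j-a)_{j\in\mathcal J}/(t_*\sqrt{\varphi'(t_*)})$ converges to the eigenvalues of a standard GOE matrix [5, 12].
3. The empirical Stieltjes transform differs from its finite-$n$ Marchenko–Pastur approximation by $O_P(1/n)$, uniformly on any fixed horizontal segment off the real axis [4].

By fact 1, the difference between $p^{-1}\sum_{j\notin\mathcal J}(\alpha_j-z)^{-1}$ and $m(z)$ is analytic and bounded near $a$. Apply the two-constants theorem on a thin rectangle centered at $a$, using fact 3 on its long sides. The difference and its derivative at $a$ are then $o_P(n^{-1/2})$. So the random centering and scale can be replaced by the deterministic ones.

Condition on $A$ and apply Theorem 3.1 and case 1 of Corollary 3.2, using a Skorokhod representation for the convergences above. The vector $(l_j-\psi)_{j\in\mathcal J}/\psi'$ is asymptotically distributed as
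$$
\operatorname{eig}\big(t_*\sqrt{\varphi'(t_*)/n}\,\operatorname{diag}(\operatorname{eig}\Omega')+d\,\Omega\big),
$$
where $\Omega,\Omega'$ are independent standard GOE matrices. By the orthogonal invariance of $\Omega$, we may replace $\operatorname{diag}(\operatorname{eig}\Omega')$ by $\Omega'$. The sum is a GOE matrix with the stated variance. ∎
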